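\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tp}{tp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}_\sigma}
\newcommand{\M}{\mathcal{M}_\sigma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ty}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Characterisation of the Zero-Temperature Behaviours of\\ Finite-Range Lattice Models}
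\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As the temperature goes to zero, each choice of equilibrium states of a lattice model accumulates on a compact set of ground states. Gayral, Sablik and Taati characterised this set for uniform models, where it does not depend on the choice. We drop the uniformity assumption, and characterise the whole family of accumulation sets up to computable affine homeomorphisms. The families produced by computable potentials are exactly those produced by slowly varying sequences of effectively closed convex sets. Each of them occurs in a two-dimensional model with zero-one valued nearest-neighbour interactions.

It follows that the possible sets of ground states are the $\Pi_3$-computable compact sets in which every point is joined by a segment to a fixed connected $\Pi_2$-computable compact subset. In particular, the known $\Pi_3$ upper bound is optimal. The possible sets of stable ground states are the convex $\Pi_3$-computable compact sets.

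\medskip\noindent\textbf{Keywords:} Gibbs Measures, Ground States, Chaotic Temperature Dependence, Self-Simulating Tilings, Renormalisation, Arithmetical Hierarchy.

\medskip\noindent\textbf{MSC2020 subject classifications:} Primary 82B20, 37D35; Secondary 03D78, 37B51, 82B28.
\end{abstract}

\section{Introduction}

\subsection{Background}

The equilibrium states of a lattice model need not converge when the model is cooled. Van Enter and Ruszel~\cite{ER} showed this for continuous spins. With a finite alphabet and finite-range interactions, convergence always holds in dimension one~\cite{Bre}. It can fail in dimension three, as shown by Chazottes and Hochman~\cite{CH}, and in dimension two, as shown by Chazottes and Shinoda~\cite{CS} and by Barbieri, Bissacot, Dalle Vedove and Thieullen~\cite{BBDT}.

Gayral, Sablik and Taati~\cite{GST} asked which sets of limits can occur. They called a model \emph{uniform} if every choice of equilibrium states accumulates on all the ground states. For uniform models with computable interactions, they proved that the sets of ground states are, up to computable affine homeomorphisms, the connected $\Pi_2$-computable compact sets. Without uniformity they obtained a $\Pi_3$ upper bound, and left its optimality open. Gayral and Sablik~\cite{GS} later showed that an arbitrarily small perturbation can turn any connected $\Pi_2$ set of ground states into any other. Marsan and Sablik~\cite{MS} studied the parallel question for noisy cellular automata, where they bound by $\Pi_3$ both the set of limit measures and the set of stable ones.

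Going past $\Pi_2$ requires a different kind of construction. In~\cite{GST}, each temperature is governed by finite computations, run in regions small enough to be free of faults. To reach $\Pi_3$, the coexistence of phases at one \emph{fixed} temperature must depend on whether a computation \emph{ever} halts. The computation then has to survive thermal noise at all scales, in every equilibrium state, and the coexisting phases must have exactly the same free energy. G\'acs's reliable automaton~\cite{Gacs} and the four-dimensional quasicrystal of Mi\k{e}kisz and Taati~\cite{MT} provide some states that resist noise, but they do not describe all of them. See also~\cite{BDLT} for a recent hierarchical construction of a thermally stable planar spin model.

\subsection{Main Result}

Let $\G(\beta)$ be the set of equilibrium states at inverse temperature $\beta$. A \emph{trajectory} is any choice of $\mu_\beta\in\G(\beta)$ for each $\beta$. We write $\T(\G)$ for the family of the accumulation sets of all trajectories as $\beta\to\infty$. The notions studied in~\cite{GST} can all be read from this family. Its union is the set $\G(\infty)$ of \emph{ground states}, and its singletons are the \emph{stable} ground states. The model is \emph{chaotic} if the family has no singleton, and \emph{uniform} if it has only one member.

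We define $\T(C)$ in the same way for a sequence of sets $C=(C_n)$. Let $\PP$ be the space of probability measures on $\{\pm1\}^\N$, and let $d_H$ be the Hausdorff distance. By a \emph{chain} we mean a uniformly $\Pi_1$-computable sequence of non-empty compact convex sets of measures such that $d_H(C_n,C_{n+1})\le\delta_n$ for a computable sequence $\delta_n\to0$.

\begin{maintheorem}\label{thm:A}
For every computable potential on a full shift, in any dimension, there is a chain $C$ with $\T(\G)=\T(C)$.

Conversely, for every chain $C$ in $\PP$, there are a two-dimensional model with zero-one valued nearest-neighbour interactions and a computable affine injection $\Gamma$ of $\PP$ into its shift-invariant measures such that $\T(\G)=\{\Gamma(A):A\in\T(C)\}$.
\end{maintheorem}

From this we obtain intrinsic descriptions of the ground states. A \emph{core} of a compact set $K$ is a non-empty connected $\Pi_2$-computable compact set $Z\subseteq K$ such that every point of $K$ is joined to some point of $Z$ by a segment contained in $K$.

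\begin{maintheorem}\label{thm:B}
For every computable potential, $\G(\infty)$ is $\Pi_3$-computable and has a core. If the model is chaotic, it has a core with more than one point. The stable ground states form a convex $\Pi_3$-computable compact set.

Conversely, two-dimensional models with zero-one valued nearest-neighbour interactions realise the following, up to computable affine homeomorphisms.
\begin{enumerate}
\item Every $\Pi_3$-computable compact $K\subseteq\PP$ with a core $Z$ is a set of ground states. The accumulation sets of the trajectories can be taken to be exactly the compact sets between $Z$ and $K$, so that the model is chaotic whenever $Z$ has more than one point.
\item Every convex $\Pi_3$-computable compact subset of $\PP$ is a set of stable ground states.
\end{enumerate}
\end{maintheorem}

The case $Z=K$ is the realisation theorem of~\cite{GST}. The general case shows that the $\Pi_3$ bound is attained by a chaotic model, although not every connected $\Pi_3$ set is a set of ground states (Corollary~\ref{cor:sharp}). Theorem~\ref{thm:A} also shows that neither higher dimension nor infinite range produces any new family of accumulation sets (Corollary~\ref{cor:universal}). One feature of~\cite{GST} is lost: our map $\Gamma$ depends on the chain.

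\subsection{Overview of the Paper}

\begin{itemize}
\item Section~\ref{sec:setting} fixes the notation and lists the results we quote.
\item Section~\ref{sec:chains} associates a chain to each computable potential, and determines the accumulation points and stable points of chains.
\item Section~\ref{sec:tiles} builds a hierarchy of tilesets by the fixed-point method of Durand, Romashchenko and Shen~\cite{DRS}. We mask the computations with a protocol of Feige, Kilian and Naor~\cite{FKN}, so that a small window learns almost nothing about the level above.
\item Section~\ref{sec:stability} proves that every level of this hierarchy is present in every equilibrium state at low temperature. The proof is a renormalisation of polymer weights, in the spirit of~\cite{GKK,BY}.
\item Section~\ref{sec:automaton} uses the hierarchy as the wiring diagram of a noisy automaton, which passes messages from each level to the one below. This layer does not change the pressure, which gives exact phase coexistence.
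\item Section~\ref{sec:forcing} chooses the messages so that $\G(\beta)$ follows a given chain, and concludes.
\end{itemize}

\section{Setting}\label{sec:setting}

\subsection{Equilibrium States and Trajectories}

For a finite alphabet $\mathcal A$, let $\M$ be the set of shift-invariant probability measures on $\mathcal A^{\Z^d}$. On $\M$ and on $\PP$ we use the distance $d(\mu,\nu)=\sum_{n\ge1}2^{-n-1}\|\mu_n-\nu_n\|_1$, where $\mu_n$ is the marginal on a cube of side $n$, or on the first $n$ letters. It comes from a norm and is bounded by $1$. On the lattice, distances and connectedness refer to the sup-norm, while the \emph{neighbours} of a site of $\Z^2$ are its four nearest neighbours. Logarithms are natural.

Given a continuous potential $\varphi$, the set $\G(\beta)$ consists of the $\mu\in\M$ that maximise $h(\mu)-\beta\mu(\varphi)$, where $h$ is the entropy per site. The maximum is the pressure $p(\beta)$. The set $\G(\beta)$ is non-empty, compact and convex, and its graph is closed. Every ground state has minimal energy, and has maximal entropy among the measures of minimal energy. For finite-range interactions, the equilibrium states are the shift-invariant Gibbs measures, and $p(\beta)$ is the growth rate of the partition function on large rectangles~\cite{Ruelle}.

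\begin{lemma}\label{lem:traj}
Let $(C_t)$ be non-empty compact sets of measures, indexed by integers or by positive reals. A non-empty compact set $A$ belongs to $\T(C)$ if and only if $A\subseteq\Acc(C_t)$ and $\min_{x\in C_t}d(x,A)\to0$.
\end{lemma}

\begin{proof}
Necessity follows from compactness. Conversely, take a sequence $(a_j)$ all of whose tails are dense in $A$. Choose $t_j\nearrow\infty$ and $x_{t_j}\in C_{t_j}$ within $1/j$ of $a_j$. For every other $t$, let $x_t$ be a point of $C_t$ closest to $A$. Then $\Acc(x_t)=A$.
\end{proof}

\subsection{Computability}

We use the framework of~\cite[Section 3.2]{GST}, in which $\M$ and $\PP$ are recursively compact computable metric spaces. A compact set is \emph{$\Pi_k$-computable} if its complement is a union of rational open balls that can be enumerated with the oracle $\emptyset^{(k-1)}$. By recursive compactness, this agrees with the definition given there. We quote four results.

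\begin{itemize}
\item[(F1)] For a computable potential, one can semi-decide whether a rational closed ball misses $\G(\beta)$ for all $\beta$ in a rational closed interval~\cite[Section 3.3]{GST}.
\item[(F2)] A non-empty compact set is $\Pi_2$-computable if and only if it is the accumulation set of a computable sequence of rational points. If the set is connected, the distances between consecutive points can be made to tend to $0$~\cite[Section 3.2]{GST}. This holds relative to any oracle.
\item[(F3)] A non-empty $\Pi_1$-computable subset of a recursively compact space contains a point whose Turing jump is computable from $\emptyset'$. This is the low basis theorem~\cite{JS}.
\item[(F4)] The theory of the ordered set $\Q\cap[0,1]$, with quantifiers over points and over finite subsets, is decidable~\cite{Rabin}.
\end{itemize}

\section{Topology and Computational Complexity of Trajectories}\label{sec:chains}

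This section contains the obstructions. We prove the first half of Theorem~\ref{thm:A}, and then the analogue of Theorem~\ref{thm:B} for chains.

To \emph{interpolate} between convex sets $C\subseteq C'$ in $m$ steps means to insert the sets $(1-\frac im)C+\frac imC'$. They lie between $C$ and $C'$, and consecutive ones are within $1/m$ of each other. They are $\Pi_1$-computable, uniformly, when $C$ and $C'$ are.

\subsection{From Potentials to Chains}

The map $\beta\mapsto\G(\beta)$ is only semi-continuous, and we have no computable bound on the number of its oscillations. We therefore cannot simply sample it. Instead, we imitate it by a family of bounded complexity, using a back-and-forth argument.

\begin{proposition}\label{prop:chain}
For every computable potential there is a chain $C$ with $\T(C)=\T(\G)$.
\end{proposition}

\begin{proof}
Fix an integer $b\ge1$ and compute a finite $2^{-b}$-dense set $V$ of rational points of $\M$. For $\beta\in[b,b+1]$, let
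\[
U(\beta)=\{v\in V: d(v,\G(\beta))\le2^{-b}\}.
\]
Since $\G(\beta)$ is convex, $d_H(\conv U(\beta),\G(\beta))\le2^{-b}$.

Call a map $W:[b,b+1]\to2^V$ a \emph{step family} if each set $\{\beta:v\in W(\beta)\}$ is a finite union of closed rational intervals. By (F1) and the closedness of the graph, $U$ is the pointwise intersection of a computable decreasing sequence of step families $U_0\supseteq U_1\supseteq\cdots$.

The \emph{profile} of a family $W$ consists of $W(b)$, $W(b+1)$, the collection of sets that contain a value of $W$, and the collection of sets contained in a value of $W$. Along $(U_s)$ each of these four items is monotone. So the profile changes at most $H=2|V|+2^{|V|+1}$ times. Its final value is the profile of $U$. This is clear for the first three items. For the last, the sets $\{\beta:A\subseteq U_s(\beta)\}$ are compact and decreasing, so their intersection is non-empty if they all are.

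For a step family $W$, let $\tp_0(W)$ be its profile, and let
\[
\tp_{i+1}(W)=\big(\tp_0(W),\ \{\tp_i(W'):W'\subseteq W\text{ a step family}\}\big).
\]
Each $\tp_i$ takes values in an explicit finite set. A step family is coded by finite sets of rational endpoints, and each value of $\tp_i$ is defined by a formula with quantifiers over such sets. The truth of this formula depends only on the relative order of the endpoints. By (F4), $\tp_i(W)$ is computable.

We can thus compute a finite tree of step families, of depth $H$ and with root $U_0$, as follows. A node $W$ of depth $i<H$ has one child $W'\subseteq W$ for each value that $\tp_{H-i-1}$ takes on the step families contained in $W$.

Now walk down this tree. When the profile of $U_s$ changes for the $i$-th time, say at $s=s_i$, move to the child $W_i$ with $\tp_{H-i}(W_i)=\tp_{H-i}(U_{s_i})$. It exists because $U_{s_i}\subseteq U_{s_{i-1}}$ and the same equality held at the previous step. The walk ends at a node $W$ with the profile of $U$.

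List in increasing order $b$, $b+1$, all the endpoints occurring in the tree, and one point between any two consecutive ones. Let $A_0,\dots,A_m$ be the values of $W$ at these points. They include all the values of $W$. Consecutive ones are nested, since the intervals are closed. The number $m$ is computable, and the complements of the $A_i$ are uniformly enumerable, because the families decrease along the walk. By equality of the profiles, $A_0=U(b)$ and $A_m=U(b+1)$. Moreover, each $A_i$ lies between two values of $U$, and each value of $U$ lies between two of the $A_i$.

Interpolate in $b$ steps between consecutive sets $\conv A_i$, and concatenate the resulting lists for $b=1,2,\dots$. This gives a chain $C$. Up to an error $2^{-b}$, each set of the $b$-th list lies between two sets $\G(\beta)$ with $\beta\in[b,b+1]$, and conversely. Hence the two conditions of Lemma~\ref{lem:traj} are the same for $C$ and for $\G$.
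\end{proof}

\subsection{Accumulation Points and Stable Points of a Chain}

A point $x$ is \emph{stable} for a chain $C$ if $d(x,C_n)\to0$, that is, if $\{x\}\in\T(C)$.

\begin{proposition}\label{prop:necessary}
Let $C$ be a chain. Then $K=\Acc(C_n)$ is $\Pi_3$-computable and has a core that belongs to $\T(C)$. The stable points form a convex $\Pi_3$-computable compact set.
\end{proposition}

\begin{proof}
For a rational closed ball, the statements ``it misses $C_n$ for all $n\ge m$'' and ``it misses $C_n$ for infinitely many $n$'' are $\Pi_2$. The interiors of the balls that satisfy the first for some $m$ make up the complement of $K$. The interiors of those that satisfy the second make up the set of unstable points. This gives both complexity bounds. The stable points form a convex set because each function $d(\cdot,C_n)$ is convex.

The sequences with $x_n\in C_n$ and $d(x_n,x_{n+1})\le\delta_n$ form a non-empty $\Pi_1$-computable subset of the product space. Choose one by (F3), and let $Z=\Acc(x_n)$. It is connected because the steps tend to $0$. By (F2) it is $\Pi_2$-computable relative to the sequence, and so it is $\Pi_2$-computable. If $y_j\in C_{n_j}$ tends to $y$ with $n_j\to\infty$, we may assume that $x_{n_j}$ tends to some $x\in Z$. By convexity, $[x,y]\subseteq K$. Thus $Z$ is a core.
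\end{proof}

\begin{lemma}\label{lem:pi3}
Every non-empty $\Pi_3$-computable compact set has the form $\Acc(z_j)_{j\in E}$, where $(z_j)$ is a computable sequence and the complement of $E\subseteq\N$ is enumerable.
\end{lemma}

\begin{proof}
By (F2) relative to $\emptyset'$, it is the accumulation set of a $\emptyset'$-computable sequence of rational points. Write its $i$-th point as the eventual value of a computable sequence $(z_{i,s})_s$. Let $E$ be the set of pairs $(i,s)$ such that $s$ is the first time from which $z_{i,s}$ stays constant.
\end{proof}

\begin{proposition}\label{prop:core}
Let $K\subseteq\PP$ be a $\Pi_3$-computable compact set with a core $Z$. There is a chain $C$ such that $\T(C)$ consists of the compact sets between $Z$ and $K$.
\end{proposition}

\begin{proof}
The set of pairs $(x,y)$ with $x\in Z$ and $[x,y]\subseteq K$ is non-empty, compact and $\Pi_3$-computable. The union of these segments is $K$. Write the set of pairs as $\Acc(a_j,y_j)_{j\in E}$ by Lemma~\ref{lem:pi3}. Write $Z=\Acc(x_t)$ by (F2), with $d(x_t,x_{t+1})\to0$.

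Compute $e(j,t)\in2^{-j}\N$ within $2^{-j}$ of $d(a_j,x_t)$. Call $(j,t)$ \emph{active} if $j\in E$ and $t$ is the first index that minimises $e(j,t)$ among all $t\ge j$. The inactive pairs are enumerable. Each $j\in E$ belongs to exactly one active pair. For that pair, $d(a_j,x_t)\le d(a_j,Z)+2^{1-j}$, which tends to $0$ along $E$.

Let $I_{j,t}=[x_t,y_j]$ if $(j,t)$ is active, and $I_{j,t}=\{x_t\}$ otherwise. For $t=1,2,\dots$, list the sets
\[
\{x_t\},\ I_{0,t},\ \{x_t\},\ I_{1,t},\ \dots,\ I_{t,t},\ \{x_t\},
\]
interpolating in $t$ steps. This is a chain, and its accumulation set is $K$. All the sets of the $t$-th list contain $x_t$, and one of them is $\{x_t\}$. Lemma~\ref{lem:traj} gives the claim.
\end{proof}

\begin{proposition}\label{prop:stable}
Every convex $\Pi_3$-computable compact set $S\subseteq\PP$ is computably and affinely homeomorphic to the set of stable points of a chain in $\PP$.
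\end{proposition}

\begin{proof}
The empty set is covered by Proposition~\ref{prop:core}. Otherwise write $S=\Acc(z_j)_{j\in E}$. We work in $X=\PP\times[0,1]$. It embeds computably and affinely in $\PP$, by storing the two coordinates, each with mass $\frac12$, on the two cylinders of length one.

Let $D_n$ be the convex hull of $(z_0,1)$ and of the points $(z_j,2^{-j})$ with $j\in E$ and $j\le n$. For each $n$, list $D_n,\ X,\ \PP\times\{0\},\ X,\ D_{n+1}$, interpolating in $n$ steps. The stable points of this chain are the points of $\overline{\bigcup D_n}$ with second coordinate $0$. A convex combination with a small second coordinate puts nearly all its weight on large indices $j$, for which $z_j$ is close to $S$. As $S$ is convex, the stable points form $S\times\{0\}$.
\end{proof}

\section{Constructing Masked Self-Simulating Tilesets}\label{sec:tiles}

The rest of the paper proves the second half of Theorem~\ref{thm:A}. In this section we build the tilesets, one layer at a time.

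\subsection{General Ideas of the Construction}

In a self-simulating tiling, the free energy of the small faults inside a macro-tile usually depends on the tile it simulates. This difference is multiplied at each level, and can outweigh the cost of a fault at a higher level. We avoid this by letting a small window see only one feature of the simulated tile, its \emph{type}. The types are then balanced, so that their effect cancels one level higher.

We fix the absolute constants
\[
a=81^2,\qquad B=40a,\qquad r=3B,\qquad w\ge8r\ \text{ a power of two}.
\]
Let $N_k=2^{\lceil\sqrt k\rceil}$, which grows faster than any polynomial and slower than any exponential. Let $P_k=[0,N_k)\times[0,N_k^2)$ in $\Z^2$. The \emph{block} of index $b\in\Z^2$ is $(N_kb_1,N_k^2b_2)+P_k$. Its translate by an \emph{offset} $\theta\in P_k$ is the \emph{macro-tile} $M(b,\theta)$.

\begin{definition}[Layout]
Let $\Ty$ be a finite set of types. A \emph{layout} is a sequence of maps $S_k:\Ty\to\Ty^{P_k}$, defined for large $k$, such that:
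\begin{itemize}
\item[(L1)] $S_k(g)_p$ can be computed in time polynomial in $k$;
\item[(L2)] $S_k(g)_p$ does not depend on $g$ when $p$ is within distance $w$ of the boundary of $P_k$;
\item[(L3)] the number of occurrences of each type in $S_k(g)$ does not depend on $g$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:tiles}
For every layout and every large enough $k_0$, there are Wang tilesets $(T_k)_{k\ge k_0}$, whose tiles have types in $\Ty$, and finite sets $R_k$ of \emph{masks} with the following properties. Each $T_k$ tiles the plane, $\log|T_k|=O(k)$, and:
\begin{itemize}
\item[(T1)] \emph{Simulation.} The valid $T_k$-tilings correspond one-to-one to the triples $(\theta,t,\rho)$, where $\theta\in P_k$, $t$ is a valid $T_{k+1}$-tiling, and $\rho\in R_k^{\Z^2}$ is arbitrary. The types on $M(b,\theta)$ are $S_k(g)$, where $g$ is the type of $t_b$. Each tile shows its position in its macro-tile. The tiles on $M(b,\theta)$ determine $(t_b,\rho_b)$, and are determined by $t$ and $\rho$ within distance $2$ of $b$. The correspondence commutes with translations, and also holds for partial tilings away from their boundary.
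\item[(T2)] \emph{Holes.} If $Q$ is a square of side $r$, a valid pattern on the $3r$-neighbourhood of $Q$ with $Q$ removed has a unique valid extension to $Q$. Two valid patterns on a rectangle that agree outside two such squares agree at all sites further than $2r$ from the boundary.
\item[(T3)] \emph{Privacy.} Fix $\theta$, let $t$ be valid within distance $3$ of $b$, and draw the masks independently and uniformly. The law of the pattern on a square of side $r+2$ that meets $M(b,\theta)$ depends only on the relative position of the square and on the type of $t_b$.
\item[(T4)] \emph{Plain positions.} For at least a quarter of the positions $p$ of a macro-tile, the tiles within distance $3$ of $p$ are determined by $p$ and the type of the simulated tile.
\end{itemize}
\end{proposition}

The next three subsections prove this proposition. Layers 1 and 3 are those of~\cite{DRS}.

\subsection{Layer 1: Simulating the Next Level}

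Each tile records its position $p\in P_k$, and adjacent tiles must have adjacent positions modulo the sides of $P_k$. The tiles at distance at least $w$ from the boundary of their macro-tile also record a common value $g\in\Ty$. The type of a tile is $S_k(g)_p$, which is always defined by (L2).

Divide the macro-tile into square \emph{boxes} of side $2w$. We describe a computation on the array of boxes, which Layer 2 will encode. Each edge of the array carries a symbol from a fixed finite abelian group $\Delta$. Each box imposes a relation $f:\Delta^4\to\{0,1\}$ on its four edges.

The colours of a tile of $T_{k+1}$ are written in binary at fixed places on the four sides of the array, and the other boundary edges carry $0$. Some boxes act as wires, and bring these strings to the space-time diagram of a universal Turing machine. The machine also receives $k$ and the text of a program. It receives $g$ through a single box, placed further than $2w$ from the boundary, which is the only box whose relation depends on $g$. The machine must confirm that the four colours form a tile of $T_{k+1}$ of type $g$. Each such tile then gives exactly one filling of the array, and there are no others.

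\subsection{Layer 2: Masking the Computation}

We hide the symbols of the array by secret sharing, as in private circuits~\cite{ISW}, and check each relation with the protocol of~\cite{FKN}.

Information travels along the rows and columns whose coordinate is $w/2$ modulo $w$. We call them \emph{lines}. Two horizontal and two vertical lines pass through each box, and they cross at four \emph{nodes}. The symbol of each edge of the array is written as a sum of two shares. The first share travels on the lower (or left) line, and the second on the upper (or right) line. So the south-west node sees the first shares $\alpha\in\Delta^4$ of the four edges, and the north-east node sees the second shares $\alpha'$. Inside the box, the lines also carry the following.
\begin{itemize}
\item The south-west node holds arbitrary $\pi\in\Delta^4$ and $m:\Delta^4\to\Z/2\Z$. It sends them to the north-east node through the south-east node.
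\item It sends to the north-west node the table $\tau(u)=f(\alpha+u-\pi)+m(u)$, for $u\in\Delta^4$.
\item The north-east node sends $\iota=\alpha'+\pi$ and the bit $m(\iota)$ to the north-west node.
\item The north-west node requires that $\tau(\iota)+m(\iota)=1$.
\end{itemize}
The last condition says that $f(\alpha+\alpha')=1$. The mask of a macro-tile consists of $\pi$, $m$ and the first shares of the north and east edges, for each of its boxes. The masks are unconstrained. Together with the symbols of the array, they determine everything on the lines.

Fix a valid filling of the array and let the masks be uniform. The south-west node sees a uniform triple $(\alpha,\pi,m)$ and the table computed from it. The north-east node sees a uniform triple $(\alpha',\pi,m)$ and functions of it. The south-east node sees $\pi$, $m$ and one share from each of two different edges, which are jointly uniform. The north-west node sees one share from each of two different edges, $\tau$ and $\iota$, which are jointly uniform, and the bit $1+\tau(\iota)$. So the law of what a single node sees does not depend on the filling.

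A square of side less than $w$ meets at most one line in each direction, so it sees no more than one node does. If it meets a given macro-tile, it cannot see the value $g$ of another one. Its law therefore depends only on its position and on the value $g$ of the given macro-tile.

\subsection{Layer 3: Filling Holes}

Call the tiles defined so far \emph{basic}. A tile of $T_k$ is a valid square of basic tiles of side $2r+1$, and its type is that of its centre. Two neighbouring tiles match if they agree on their overlap. Properties (T1) and (T3) follow from the above, as $3r+2<w$. The positions further than $r+3$ from every line give (T4).

For (T2), each basic site is seen by the tiles in a square of side $2r+1$. After removing $Q$, these tiles are still linked through neighbours, so they agree on that site. Any two adjacent basic sites are seen by a common tile outside $Q$, so they match. This gives the extension and its uniqueness. Finally, two squares of side $r$ cannot cover a square of side $2r+1$.

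It remains to supply the program. To recognise the tiles of $T_k$, it needs the layout and the relation in a given box. That relation is computed from $k$ and the text of the program, without running it. Kleene's recursion theorem thus gives a program that uses its own text and recognises $T_k$ in time polynomial in $k$. Since $N_k$ outgrows every polynomial, the computation for $T_{k+1}$ fits in the array for all large $k$.

Each $T_k$ is non-empty, as it contains the squares that meet no line. By repeated simulation, a tile of a high level yields arbitrarily large valid patterns of $T_k$. So $T_k$ tiles the plane. This proves Proposition~\ref{prop:tiles}.\qed

\section{Stability of the Hierarchy at Positive Temperature}\label{sec:stability}

We now show that faults become rarer at each level of the hierarchy, in every equilibrium state.

For later use, the \emph{base model} has an extra component. Let $Y$ be a finite abelian group. Each site holds a tile of $T_{k_0}$ and three \emph{noise} values in $Y$, attached to its west, south and east edges. An edge is \emph{faulty} if its two tiles do not match, or if a noise value attached to it is non-zero. Each faulty edge has energy $1$.

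\subsection{Polymer Systems}

\begin{definition}[Polymer System]
A \emph{system} of level $k$ and parameter $\eta\in(0,1)$ consists of the following.
\begin{itemize}
\item A finite set $\mathcal L$ of \emph{labels} and a finite alphabet $A\supseteq\mathcal L\times T_k$. The symbols in $\mathcal L\times T_k$ are \emph{regular}. A configuration is \emph{valid} on a set if its symbols there are regular, and neighbours in the set have equal labels and matching tiles.
\item Weights $\lambda:\mathcal L\times\Ty\to(0,1]$ with maximum $1$, such that $\lambda(\ell,g)\ge(1-\eta)\lambda(\ell,g')$. A regular symbol has the weight of its label and type.
\item Real translation-invariant \emph{activities} $\zeta(\gamma,x)$, for finite connected sets $\gamma$. They depend on $x$ only within distance $1$ of $\gamma$, and $|\zeta(\gamma,x)|\le\eta^{|\gamma|+B}$.
\end{itemize}
For every rectangle $\Lambda$ and every $x\in A^{\Z^2}$, we require that
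\[
W_\Lambda(x):=\sum_{\substack{D\subseteq\Lambda\\ x\text{ valid off }D}}\ \prod_{v\in\Lambda\setminus D}\lambda(x_v)\prod_{\gamma\text{ component of }D}\zeta(\gamma,x)\ \ge\ 0 .
\]
\end{definition}

The base model is such a system. There is one label, $\lambda=1$, and the regular symbols are those with zero noise. Suppose that the endpoints of the faulty edges meeting $\gamma$ are exactly the sites of $\gamma$. We then set $\zeta(\gamma,x)=e^{-\beta n}$, where $n\ge|\gamma|/2$ is the number of these edges. Otherwise we set $\zeta(\gamma,x)=0$. So $W_\Lambda(x)$ is the Boltzmann weight of $x$ if all its faulty edges lie in $\Lambda$, and is $0$ if not. We may take $\eta=e^{-\beta/(2B+2)}$.

Call a label $\ell$ \emph{low} if $\max_g\lambda(\ell,g)<\eta^{1/r^2}$. The labels of the next level are the pairs $(\ell,\theta)$ with $\ell$ not low and $\theta\in P_k$. Its alphabet has a single non-regular symbol $\bot$.

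We \emph{decode} $x$ into a configuration $x'$ of the next level. The \emph{window} of $b$ is the union of the blocks with index within distance $3$ of $b$. Suppose that $x$ can be made valid on this window by changing it inside one square of side $r$, and that the resulting label $\ell$ is not low. We then set $x'_b=((\ell,\theta),t_b)$, with $\theta$ and $t_b$ given by (T1). This is well defined by (T2). In all other cases $x'_b=\bot$.

\subsection{One Renormalisation Step}

We write $N=N_k$, and assume that $k_0$ is large compared with the absolute constants. For a rectangle $\Lambda'$, let $\Lambda$ be the union of the blocks $b$ whose $40$-neighbourhood lies in $\Lambda'$. For $x'$ valid off $\Lambda'$, let $\mathcal F(x')$ be the finite set of configurations that are valid off $\Lambda$, decode to $x'$, and have mask $\rho_b=0$ for all $b\notin\Lambda'$.

\begin{lemma}[Renormalisation]\label{lem:rg}
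There is an absolute constant $C_0$ with the following property. If $\log(1/\eta)\ge C_0N^3\log(2|A|)$, then there are a system of level $k+1$ and parameter $\eta^{3/2}$, on the alphabet above, and a number $z>0$ such that
\begin{equation}\label{eq:rg}
\sum_{x\in\mathcal F(x')}W_\Lambda(x)=z^{|\Lambda'|}\,e^{O(|\partial\Lambda'|)}\,W'_{\Lambda'}(x')
\end{equation}
for every rectangle $\Lambda'$ and every $x'$ valid off $\Lambda'$. The implied constant depends only on the system.
\end{lemma}

\begin{proof}
We insert counterterms that cancel the isolated small components of $D$. What remains is small enough to form the activities of the next level.

\medskip\noindent\emph{Step 1: counterterms.}
Call a connected set $\gamma$ \emph{small} if $|\gamma|\le r$. Let $Q=Q(\gamma)$ be the square of side $r$ with the same lower-left corner as the bounding box of $\gamma$. If $\tilde x$ is valid around $Q$ with a label that is not low, put
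\[
\phi(\gamma,\tilde x)=\sum_x\zeta(\gamma,x)\prod_{v\in Q\setminus\gamma}\lambda(x_v)\Big/\prod_{v\in Q}\lambda(\tilde x_v).
\]
The sum is over the $x$ that agree with $\tilde x$ off $Q$ and, around $Q$, are valid off $\gamma$. The denominator is at least $\eta/2$, so $|\phi|\le2|A|^{r^2}\eta^B\le\eta^{B-1}$.

The number $\phi(\gamma,\tilde x)$ depends on $\tilde x$ only in a square of side $r+2$. Suppose that the corner of $Q$ lies in $M(b,\theta)$. By (T3), the average of $\phi$ over the masks depends only on the position of $\gamma$ relative to block $b$, on $(\ell,\theta)$, and on the type of $t_b$. We denote it by $\kappa(\gamma,b)$, a function of the label and type of $x'_b$. If no such $\tilde x$ exists, we set $\kappa=0$.

A \emph{ghost} is a pair $(\gamma,b)$ such that $\gamma$ is small, $x'_b$ is regular, and the corner of $Q(\gamma)$ lies in the macro-tile described by $x'_b$. Put
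\[
\psi(x'_b)=\prod_{\gamma:\ (\gamma,b)\text{ a ghost}}(1-\kappa(\gamma,b)),\qquad\psi(\bot)=1 .
\]
There are at most $N^32^{r^2}$ factors, so $|\psi-1|\le\eta^2$.

Let $\theta$ be the offset recorded by $x'$ outside $\Lambda'$, and let $\bar\Lambda=\bigcup_{b\in\Lambda'}M(b,\theta)$. Multiply each $W_\Lambda(x)$ by the weights of the sites of $\bar\Lambda\setminus\Lambda$, and by $1-\kappa(\gamma,b)$ for every ghost with $\gamma\subseteq\Lambda$. Expanding the products gives a sum over \emph{terms} $(x,D,\Xi)$, where $\Xi$ is a set of such ghosts. The weight of a term is
\[
\prod_{v\in\bar\Lambda\setminus D}\lambda(x_v)\prod_{\gamma\text{ component of }D}\zeta(\gamma,x)\prod_{(\gamma,b)\in\Xi}(-\kappa(\gamma,b)).
\]
Since $W_\Lambda\ge0$, the total weight $\Sigma$ of the terms satisfies
\begin{equation}\label{eq:terms}
\Sigma=e^{O(|\partial\Lambda'|)}\prod_{b\in\Lambda'}\psi(x'_b)\sum_{x\in\mathcal F(x')}W_\Lambda(x).
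\end{equation}

\medskip\noindent\emph{Step 2: cancellation.}
A block is \emph{low} if at least half of its sites lie outside $D$ and carry a low label. The \emph{events} of a term are the components of $D$, the ghosts in $\Xi$ and the low blocks. The \emph{footprint} of an event is the set of indices of the blocks it meets, where a ghost $(\gamma,b)$ occupies the set $\gamma$. Ghosts and small components are \emph{small events}. An event is \emph{isolated} if its footprint is further than $20$ from all the other footprints.

We claim that the terms with an isolated small event have total weight zero. Order the small sets, and group these terms according to the first set $\gamma$ occupied by an isolated small event. Around $\gamma$ the configuration is valid, and its label is not low because no low block is near.

If $\gamma$ is a component of $D$, repair $x$ inside $Q(\gamma)$ by (T2), and call the result $\tilde x$. This changes neither $x'$ nor the other events. If $\gamma$ is occupied by a ghost, let $\tilde x=x$. In both cases, deleting the event leaves a term with configuration $\tilde x$. The terms that reduce to a given one contribute its weight multiplied by
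\[
\phi(\gamma,\tilde x)-\kappa(\gamma,b),
\]
where $b$ is the index of the macro-tile of $\tilde x$ that contains the corner of $Q(\gamma)$.

Now let the masks of $\tilde x$ within distance $3$ of $b$ vary. These indices lie in $\Lambda'$. By (T1) and isolation, this changes neither $x'$, nor the events, nor the weight of the reduced term. The displayed factor has average zero, which proves the claim.

\medskip\noindent\emph{Step 3: factorisation.}
Consider a term with no isolated small event. Let $E$ be the union of its footprints, and let $D'$ be the $40$-neighbourhood of $E$. Outside $\Lambda$ the label of $x$ is not low, so all the events lie in $\Lambda$ and $D'\subseteq\Lambda'$. At distance more than $10$ from $E$, the configuration $x'$ is valid.

Call $b$ \emph{far} if it is further than $20$ from $E$. The macro-tiles of far indices are disjoint, since adjacent ones have the same offset. The mask of a far $b\in\Lambda'$ can be changed freely without affecting $x'$, the events or the weight. We set all these masks to $0$. Each far $b\in\Lambda'$ then contributes the factor
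\[
\chi(x'_b)=|R_k|\prod_{p\in P_k}\lambda(\ell,S_k(g)_p),
\]
where $(\ell,\theta)$ and $g$ are the label and type of $x'_b$. By (L3), this factor does not depend on $g$.

On the macro-tiles further than $22$ from $E$, the configuration $x$ is now the encoding of $x'$ with zero masks. These macro-tiles separate the events that belong to different components of $D'$. So, when $x'$ is valid off $D'$, choosing a term with this $D'$ amounts to choosing independently a \emph{local term} for each component $\gamma'$ of $D'$.

A local term consists of a family of events, whose footprints form a set $E_0$ with $40$-neighbourhood $\gamma'$, and of the pattern of $x$ on the blocks within distance $30$ of $E_0$. It is subject to the following conditions. The pattern is valid off the listed components, has exactly the listed low blocks, and decodes to $x'$. No small event is isolated. The configuration $x'$ is valid at distances $11$ to $41$ from $E_0$. The far masks vanish, and beyond distance $22$ the pattern is the encoding of $x'$. These conditions involve $x'$ only within distance $1$ of $\gamma'$, and they do not refer to $\Lambda'$.

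Let $\tilde\zeta(\gamma',x')$ be the total weight of the local terms, including the factors $\chi$ of the far indices in $\gamma'$. Then
\[
\Sigma=\sum_{\substack{D'\subseteq\Lambda'\\ x'\text{ valid off }D'}}\ \prod_{b\in\Lambda'\setminus D'}\chi(x'_b)\prod_{\gamma'\text{ component of }D'}\tilde\zeta(\gamma',x').
\]
Let $z$ be the maximum of $\chi/\psi$ over all labels and types, and define
\[
\lambda'=\frac{\chi}{z\psi},\qquad \zeta'(\gamma',x')=\frac{\tilde\zeta(\gamma',x')}{\prod_{b\in\gamma'}z\psi(x'_b)} .
\]
With~\eqref{eq:terms}, this gives~\eqref{eq:rg}, and in particular $W'\ge0$. For a fixed label, the ratio of two values of $\lambda'$ is at least $(1-\eta^2)/(1+\eta^2)\ge1-\eta^{3/2}$. A label at which $\lambda$ reaches $1$ shows that $z\ge(1-\eta)^{N^3}/(1+\eta^2)\ge\frac12$.

\medskip\noindent\emph{Step 4: the bound on the activities.}
Let $F$ denote the size of the footprint of an event.
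\begin{itemize}
\item A small event has $F\le4$. Its factor is at most $\eta^{B-1}\le\eta^{2aF+3B/4}$ in absolute value.
\item A component with $n>r$ sites has $F\le4+8n/N$, as we see by cutting a walk around a spanning tree into pieces of $N$ sites. Its factor is at most $\eta^{n+B}\le\eta^{2aF+3B/2}$ in absolute value.
\item A low block has $F=1$. The weights of its sites give at most $\eta^{N^3/(2r^2)}\le\eta^{2aF+3B/2}$.
\end{itemize}
We have $|\gamma'|\le a\sum F$. A local term contains either an event that is not small, or at least two small events. The product of the factors above is therefore at most $\eta^{2|\gamma'|+3B/2}$.

The other site weights are at most $1$. Moreover $\chi\le|R_k|\le|A|^{N^3}$ and $z\psi\ge\frac14$. The number of local terms is at most $\big(2|A|\cdot2^{2^{r^2}}\big)^{N^3|\gamma'|}$. For $C_0$ large, all of this costs at most $\eta^{-|\gamma'|/2}$. Hence $|\zeta'(\gamma',x')|\le(\eta^{3/2})^{|\gamma'|+B}$.
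\end{proof}

\subsection{Density of Defects}

Let $L_k=\prod_{k_0\le j<k}N_j$. The alphabet $A_k$ of level $k$ has at most $L_k^3$ labels, so $\log|A_k|=O(k^2)$. Starting from the base model, the parameters satisfy $\log(1/\eta_k)=(3/2)^{k-k_0}\beta/(2B+2)$. For large $\beta$, Lemma~\ref{lem:rg} thus applies at every level. We write $x=x^{(k_0)},x^{(k_0+1)},\dots$ for the successive decodings. A \emph{defect} of $x^{(k)}$ is a site $b$ such that $x^{(k)}$ is not valid on $b$ and its four neighbours.

\begin{theorem}[Stability]\label{thm:stability}
There is a constant $C_1$ such that, for all large $\beta$, every equilibrium state of the base model and every $k\ge k_0$, the probability that $x^{(k)}$ has a defect at a given site is at most
\[
\eps_k:=C_1k^2(2/3)^k/\beta .
\]
\end{theorem}

\begin{proof}
Fix $k$. Let $\xi$ be a valid configuration of level $k$ with a label at which $\lambda$ reaches $1$. Let $\Lambda_k$ be a large square, and let $\mathcal X_k$ be the set of configurations equal to $\xi$ off $\Lambda_k$. Going down the levels, define rectangles $\Lambda_j$ as in Lemma~\ref{lem:rg}, and sets $\mathcal X_j=\bigcup_{x'\in\mathcal X_{j+1}}\mathcal F(x')$. Write $\Lambda=\Lambda_{k_0}$. With $\#$ denoting the number of defects, put
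\[
Z(t)=\sum_{x\in\mathcal X_{k_0}}W_\Lambda(x)\,t^{\#x^{(k)}},\qquad Z_k(t)=\sum_{x\in\mathcal X_k}W^{(k)}_{\Lambda_k}(x)\,t^{\#x}.
\]
By~\eqref{eq:rg}, $Z(t)/Z(1)=e^{O(|\partial\Lambda_k|)}Z_k(t)/Z_k(1)$.

Take $t=\eta_k^{-1/5}$. A configuration that is valid off $D$ has at most $5|D|$ defects. So $Z_k(t)\le(2|A_k|)^{|\Lambda_k|}$.

For a lower bound on $Z_k(1)$ we use Dobrushin's induction~\cite{Dob}. Dividing $W^{(k)}_{\Lambda_k}(\xi)$ by $\prod_v\lambda(\xi_v)\ge2^{-|\Lambda_k|}$ gives a polymer partition function with activities bounded by $(2\eta_k)^{|\gamma|}$. Let $\mathcal Z(U)$ be its restriction to $D\subseteq U$. We claim that $\mathcal Z(U)\ge\frac12\mathcal Z(U\setminus\{v\})>0$ for $v\in U$. A polymer of size $n$ excludes at most $9n$ sites, and at most $64^n$ such polymers contain $v$. By induction on $|U|$,
\[
|\mathcal Z(U)-\mathcal Z(U\setminus\{v\})|\le\sum_{n\ge1}64^n(2\eta_k)^n2^{9n}\,\mathcal Z(U\setminus\{v\})\le\tfrac12\mathcal Z(U\setminus\{v\}).
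\]
As all the weights $W^{(k)}$ are non-negative, $Z_k(1)\ge4^{-|\Lambda_k|}$. Hence
\[
\log Z(t)-\log Z(1)\le|\Lambda_k|\log(8|A_k|)+o(|\Lambda_k|).
\]

Let $\xi_0$ be the configuration of level $k_0$ that encodes $\xi$ with zero masks at all levels. The elements of $\mathcal X_{k_0}$ agree with $\xi_0$ beyond a bounded distance from $\Lambda$, so $\log Z(1)\le|\Lambda|p(\beta)+o(|\Lambda|)$. On the other hand, let $\Lambda^\circ$ be $\Lambda$ with a wide enough margin removed, of width depending only on $k$. Every pattern on $\Lambda^\circ$, extended by $\xi_0$, belongs to $\mathcal X_{k_0}$. Apply Gibbs' inequality to the marginal on $\Lambda^\circ$ of an equilibrium state $\mu$, whose entropy is at least $|\Lambda^\circ|h(\mu)$. This gives
\[
\log Z(t)\ge|\Lambda|p(\beta)+|\Lambda_k|\,\mu\big(x^{(k)}\text{ has a defect at }0\big)\log t-o(|\Lambda|).
\]
Letting $\Lambda_k$ grow, we find that the probability is at most $5\log(8|A_k|)/\log(1/\eta_k)$.
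\end{proof}

\section{Passing Messages Down the Hierarchy}\label{sec:automaton}

In this section the types become the instructions of a one-dimensional automaton, with time running upwards. Each level simulates the next one by von Neumann's majority voting~\cite{vN}. A recursively wired memory of this kind goes back to Cirel'son~\cite{Cir}, and the passage from noisy automata to Gibbs measures is that of~\cite{GKLM}.

\subsection{The Layout}

A \emph{message} of level $k$ is a string of $3k$ bits, whose last $k$ bits form a \emph{counter}. We are given \emph{transmission maps} $\Phi_k$, computable in time polynomial in $k$. The map $\Phi_k$ takes a message of level $k$ and a bit, and returns a message of level $k-1$ with counter $0$. These maps will be chosen in Section~\ref{sec:forcing}.

A \emph{state} of level $k$ consists of three \emph{wire} bits and a \emph{bus}, which holds a message. Let $Y_k$ be the set of states, a group under bitwise addition. A cell of type $g$ computes its state
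\[
F_k(g;y_-,y_0,y_+,s)
\]
from the states of the three cells below it (left, centre, right) and from an \emph{alarm} bit $s$. A type has two parts. The first is an arbitrary function from the nine wire bits below and $s$ to three wire bits. The second is one of the following bus instructions: output zero; copy one of the three buses below; shift the lower-left bus by one bit and append the first wire bit from below; or \emph{count}, that is, copy the bus below and increment its counter. The set $\Ty$ of types is finite and does not depend on $k$.

Let $I=3(r+2)^2$, $J=4I+1$ and $N=N_k$. The top row of a macro-tile stores a state of level $k+1$ in $J$ copies, called \emph{lanes}. They use one wire bit per column, in fixed columns of the left quarter. From bottom to top, $S_k(g)$ is as follows.
\begin{enumerate}
\item In the first $2N$ rows, wires bring the lanes of the three macro-tiles below to the left quarter. Some of these wires pass through the adjacent macro-tiles. Then $J$ cells, the \emph{sensors}, put their alarm bits on wires.
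\item The \emph{first round} consists of $J$ separate circuits, or \emph{units}. The lanes and sensor wires branch out to all of them. Each unit outputs the bitwise majority of each of the three groups of lanes, and the disjunction of the sensors.
\item These outputs go straight up for $r+2$ rows.
\item They then branch out to the $J$ units of the \emph{second round}. Each takes their bitwise majority $(y_-,y_0,y_+,s)$ and computes $F_{k+1}(g;y_-,y_0,y_+,s)$. Its result is carried up to one lane of the top row. One more unit takes the same majority and applies $\Phi_{k+1}$ to the bus of $y_0$ and to $s$.
\item This last result is loaded on the bus, and is copied to every column of the macro-tile by row $5N-1$.
\item The rows from $5N$ onwards form the \emph{field}. There, every bus instruction is ``count''.
\end{enumerate}
All other wires and buses are set to zero. The circuits have size polynomial in $k$. For large $k$ they fit in the left quarter, and they can be drawn in polynomial time with at most three signals per cell. This gives (L1). A second-round unit learns $g$ from $|\Ty|$ constant cells, of which only the one indexed by $g$ outputs $1$. We place these cells away from the boundary. Nothing else depends on $g$, so (L2) and (L3) hold.

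\subsection{The Model}

Take the tilesets of Proposition~\ref{prop:tiles} for this layout, and let $Y=Y_{k_0}$. In the \emph{full model}, a site $v$ holds a tile of $T_{k_0}$, three values $y_-(v),y_0(v),y_+(v)\in Y$, and a bit $s(v)$. We say that there is a \emph{spark} at $v$ if $s(v)=1$. The state $y(v)$ is obtained by applying $F_{k_0}$ to the type of the tile and these values. The noise values at $v$ are
\[
y_0(v)-y(v-e_2)\qquad\text{and}\qquad y_\pm(v)-y_0(v\pm e_1).
\]
Each depends only on the two ends of one edge. The tiles and noise values form a configuration $x$ of the base model. We give energy $1$ to each faulty edge of $x$ and to each spark. This is a zero-one valued nearest-neighbour interaction.

\begin{lemma}\label{lem:lift}
A shift-invariant measure belongs to $\G(\beta)$ if and only if the law of $x$ is an equilibrium state of the base model, and the sparks are independent of each other and of $x$, with probability $1/(1+e^\beta)$.
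\end{lemma}

\begin{proof}
Given $x$ and $s$, the remaining values can be computed row by row. So the factor map to $(x,s)$ is onto a full shift, and every invariant measure there has an invariant lift. The pattern on a square is determined by $(x,s)$ and the symbols on its outer boundary, so the map preserves entropy. The energy is a function of $(x,s)$. Hence a measure is an equilibrium state exactly when its image is one. Finally, $x$ and $s$ do not interact.
\end{proof}

\subsection{Reliability}

A \emph{cell} of level $k$ is a rectangle of $L_k\times L_k^2$ sites. A cell of level $k+1$ splits into \emph{subcells} of level $k$, indexed by $P_k$. Its state $y(c)$ is defined recursively, as the bitwise majority of the lanes in its top row of subcells. Let $c_-,c_0,c_+$ be the three cells below $c$. The message \emph{received} by $c$ is the bus of $y(c_0)$.

A regular symbol $x^{(k)}_b$ designates, through its label, a cell of level $k$, and gives it a type. We call this cell \emph{regular}. For $k=k_0$ we also require the two horizontal neighbours to have zero noise. Let $c$ be regular, of level $k+1$. By the definition of decoding, the subcells of $c$ and of the eight cells around it are regular and follow the layout, except in one square of $(r+2)^2$ subcells. We call this square the \emph{hole}. If there is no exception, $c$ is \emph{intact}.

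\begin{lemma}[Reliability]\label{lem:reliable}
Each regular cell $c$, of level $k$ and type $g$, has an alarm bit $s(c)$ such that:
\begin{enumerate}
\item $y(c)=F_k(g;y(c_-),y(c_0),y(c_+),s(c))$;
\item there are $2^{k-k_0}$ sites of $c$, determined by $x$, such that a spark at any of them forces $s(c)=1$;
\item if $c$ is intact and receives $m$, then $s(c)$ is the disjunction of the alarms of its sensors, and the subcells in row $5N_{k-1}+j$ receive $\Phi_k(m,s(c))$ with the counter set to $j$, for each $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $k_0$ the alarm is the spark bit, and the claims are immediate. Assume that they hold at level $k$, and let $c$ have level $k+1$. Then all the subcells outside the hole follow their instructions.

Divide the signals into \emph{parts}: each incoming lane with its branches, each sensor with its branches, and each unit with its outgoing wires. The hole hits at most $I$ parts, and the others work correctly.

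We first show that, whatever the incoming lanes carry, all but at most $I$ outgoing lanes of $c$ agree. The hole misses either all the rows of $c$ up to the end of the first round, or all the rows from the start of the second. In the former case, all first-round units give the same output, and every second-round unit that is not hit recovers it by majority. In the latter case, all second-round units have the same inputs. Either way, the second-round units that are not hit obtain the same quadruple. Let $s(c)$ be its last entry.

The same argument applies to $c_-$, $c_0$ and $c_+$. So in each incoming group, at most $I$ lanes start with a wrong value, and at most $I$ more are hit. As $2I<J/2$, every first-round unit that is not hit finds the correct states. The common quadruple is thus $(y(c_-),y(c_0),y(c_+),s(c))$, which proves the first claim.

Choose two sensors that are not hit. If either has alarm $1$, then at least $J-I$ first-round units report it, and $s(c)=1$. This proves the second claim by induction. The third is the description of the layout.
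\end{proof}

We also need a version with an initial condition. Prescribe the states of a horizontal row of cells of some level. Encode them in their top row of sites so that, recursively at all levels, all lanes agree. We call this an \emph{ideal row}. Together with $x$ and $s$, it determines the configuration on the half-plane above it. Lemma~\ref{lem:reliable} holds for the regular cells of that half-plane, up to the given level, that are aligned with the row. The proof is the same, since the lanes of the cells that end on the row all agree.

\section{Forcing a Chain of Equilibrium States to Appear}\label{sec:forcing}

Fix a chain $(C_n)$ in $\PP$. Call a cell \emph{hot} if its alarm is $1$, and \emph{cold} otherwise. At a given low temperature, large cells are hot and small cells are cold. Hot cells will maintain a list with one point near each $C_n$. Cold cells will erase the beginning of this list, and the first entry that survives will decide what is seen at small scales.

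\subsection{The Messages}

For each $n$, compute a finite $2^{-n}$-dense set $V_n\subseteq\PP$. We take each of its elements to be the uniform measure on a list of $2^{d_n}$ finite words, extended by $+1$'s. Call $q\in V_n$ \emph{admissible} if $d(q,C_n)\le2^{-n}$. Fix an algorithm that enumerates the non-admissible pairs $(n,q)$. Those listed within $k$ steps are \emph{eliminated at time $k$}.

Choose a non-decreasing function $n(k)\to\infty$, with steps at most $1$, that grows slowly enough for the following to hold. First, $n(k)$ and $V_1,\dots,V_{n(k)}$ can be computed in time polynomial in $k$. Second, a list $q=(q_1,\dots,q_{n(k)})$, with each $q_i$ in $V_i$ or blank, can be coded on $k$ bits. Third, $2^{d_{n(k)}}\le N_k$ and $n(2^k)\le n(k)+1$ for large $k$.

We read a message of level $k$ as a triple $(u,q,j)$, made of a word $u\in\{\pm1\}^k$, such a list $q$, and the counter $j$. Meaningless entries are read as blanks. With $n=n(k)$, the map $\Phi_k$ acts as follows.
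\begin{enumerate}
\item If the cell is hot, each $q_i$ with $i\le n-8$ that is blank, or eliminated at time $k$, is replaced by the first element of $V_i$ not eliminated at time $k$. If the cell is cold, each $q_i$ with $i\le n-4$ is made blank.
\item If $q_n$ is not blank, $u$ is replaced by its word of index $j$ modulo $2^{d_n}$.
\item The word is cut to $k-1$ letters, the list is cut to $n(k-1)$ entries, and the counter is reset.
\end{enumerate}
This completes the definition of the model. We write $\tau_k=\sum_{j\ge k}5/N_j$, which tends to $0$.

\subsection{Zero Temperature}

In a configuration of zero energy, (T1) gives offsets, masks and cells at all levels. Lemma~\ref{lem:reliable} applies, with no label declared low, and all cells are intact and cold. Let $c_k$ be the cell of level $k$ that contains the origin, and let $\omega_k\in\{\pm1\}^k$ be the word it receives. This word depends only on a finite neighbourhood of the origin. We extend $\omega_k$ to a local function on all configurations, with an arbitrary value when that neighbourhood contains a faulty edge or a spark.

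\begin{proposition}\label{prop:zero}
There is a computable affine injection $\Gamma:\PP\to\M$ whose image contains all the ground states. Under $\Gamma(p)$, the law of $\omega_k$ is within $\tau_k$, in total variation, of the marginal of $p$ on the first $k$ letters.
\end{proposition}

\begin{proof}
Consider an invariant measure of zero energy. By invariance, the positions $p_k\in P_k$ of $c_k$ in $c_{k+1}$ are independent and uniform. Almost surely, the cells $c_k$ exhaust the plane.

With probability at least $1-\tau_k$, every $c_j$ with $j\ge k$ lies in the field of $c_{j+1}$. On this event their lists are blank, since each entry is erased at a high level and never restored. So $\omega_j$ is a prefix of $\omega_{j+1}$ for all $j\ge k$. This defines almost surely a shift-invariant limit $\omega\in\{\pm1\}^\N$.

We claim that the offsets, the masks and $\omega$ almost surely determine the configuration. Call $k$ \emph{quiet} if $p_k$ is a plain position in the sense of (T4), and $p_{k+1}$ lies in the right half of the field, at distance at least $3$ from the boundary of that half. These events have probability bounded below, and they are independent for even $k$.

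Let $k$ be quiet, with all higher cells in their fields. The cells of level $k+1$ within distance $2$ of $c_{k+1}$ have a known type, zero wires, and buses given by $\omega$ and $p_{k+1}$. The types and states within distance $2$ of a cell determine those within distance $2$ of its subcells. By induction, they determine the values $y_-,y_0,y_+$ on $c_{k+1}$. By (T4), the tiles of level $k$ within distance $3$ of $c_k$ are known as well. By (T1), these tiles and the masks determine all the tiles on $c_k$. This proves the claim.

Conversely, for almost all offsets, all masks and all $\omega$, such a configuration exists. Start from a tiling of a high level $k$. Place just below $c_k$ an ideal row whose messages hold the first $k$ letters of $\omega$ and a blank list. Then let $k\to\infty$.

Let $\Gamma(p)$ be the law of this configuration when the offsets and masks are uniform, $\omega$ has law $p$, and all are independent. The map $\Gamma$ is affine and injective, and satisfies the stated bound. It is computable, because the reconstruction above gives any finite pattern from finitely many of these variables, outside an event of computably small probability.

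Finally, for any invariant measure of zero energy, the offsets and $\omega$ form a factor of zero entropy. The entropy per site is therefore the conditional entropy of the masks, which is at most $\sum_kL_{k+1}^{-3}\log|R_k|<\infty$. Equality holds exactly when the masks are conditionally independent and uniform. So the zero-energy measures of maximal entropy are the measures $\Gamma(p)$.
\end{proof}

\subsection{Low Temperatures}

Put $k^-=\lfloor\sqrt{\log\beta}\rfloor$, $k^+=\lceil2\beta\rceil$ and $n_\beta=n(k^-)$. For large $\beta$ we have $k^+\le2^{2^{k^-}}$, so $n(k^+)\le n_\beta+2$. Also $L_{k^-}^3=o(\beta)$, because $\log L_k=O(k^{3/2})$.

\begin{lemma}\label{lem:cooling}
Fix $k$, and let $\beta\to\infty$. For every $\mu\in\G(\beta)$ there is $p\in C_{n_\beta}$, and for every $p\in C_{n_\beta}$ there is $\mu\in\G(\beta)$, such that the law of $\omega_k$ under $\mu$ is within $\tau_k+o(1)$ of the marginal of $p$. The error $o(1)$ is uniform in $\mu$ and $p$.
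\end{lemma}

\begin{proof}
Let $\mu\in\G(\beta)$. Take any level $\bar k\ge k^+$ such that $n(\bar k)\ge n_\beta+8$, and such that all non-admissible elements of $V_1,\dots,V_{n_\beta}$ are eliminated at time $\bar k$. The estimates below are uniform in $\bar k$.

\medskip\noindent\emph{A typical site.}
Call the cell designated by $x^{(\bar k)}_b$ \emph{proper} if there is no defect within distance $1$ of $b$. Proper cells are disjoint. By Theorem~\ref{thm:stability} and Lemma~\ref{lem:lift}, they cover a density at least $1-9\eps_{\bar k}$. So, up to an error $o(1)$, we may compute the law of $\omega_k$ at a uniform site $v$ of the cell of index $0$, on the event that this cell is proper. Let $c_j$ be its descendant of level $j$ that contains $v$.

Let $\mathcal E$ be the event that:
\begin{itemize}
\item $c_j$ is intact and $c_{j-1}$ lies in its field, for $k^-<j\le\bar k$;
\item $c_{k^-}$ contains no spark, and it is intact, as are all its descendants above level $k_0$;
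\item $c_j$ is hot for $k^+\le j\le\bar k$.
\end{itemize}
The site $v$ lies in a fixed rectangle with four times the area of the cell, so its conditional law is at most four times the uniform law there. The subcells of an intact cell are regular. A regular cell of level $j+1$ is intact unless $x^{(j)}$ has a defect in its window, which has $O(N_j^3)$ sites. With the second claim of Lemma~\ref{lem:reliable} and the independence of the sparks, we find that $\mathcal E$ fails with probability at most a constant times
\[
\sum_jN_j^3\eps_j+\tau_{k^-}+L_{k^-}^3\Big(e^{-\beta}+\sum_j\eps_j\Big)+\sum_{j\ge k^+}\exp\big(-2^{j-k_0-1}e^{-\beta}\big)=o(1).
\]

\medskip\noindent\emph{The list.}
Assume $\mathcal E$, and follow the message down from $c_{\bar k}$. Whatever this hot cell receives, it makes all the entries $q_i$ with $i\le n_\beta$ admissible. Hot cells never change an admissible entry.

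Let $n^*$ be the value of $n(\cdot)$ at the highest cold cell $c_j$. Then $n_\beta\le n^*\le n_\beta+2$. Put $i^*=n^*-3$. The entry $q_{i^*}$ is never erased, so it stays admissible. The entries $q_i$ with $i<i^*$ are erased by the highest cold cell. Lower hot cells can restore only those with $i\le n^*-8\le n_\beta-6$, and the cold cell $c_{k^-}$ erases these again. Below $c_{k^-}$ all cells are cold. From there on, $q_{i^*}$ is therefore the first entry that is not blank.

\medskip\noindent\emph{The word.}
Let $k^*$ be the lowest level with $n(k^*)=i^*$. For large $\beta$ we have $k<k^*<k^-$. The event $\mathcal E$, the index $i^*$ and the entry $q_{i^*}$ depend on $v$ only through $c_{k^-}$. Given the configuration and this cell, $v$ is uniform in it. The row of $c_{k^*}$ in its parent is then uniform modulo $2^{d_{i^*}}$, which divides $N_{k^*}$.

With conditional probability at least $1-\tau_k$, the cells $c_k,\dots,c_{k^--1}$ all lie in the fields of their parents. In that case the word is replaced for the last time by $c_{k^*}$, which selects a word of $q_{i^*}$ according to its row. Hence the law of $\omega_k$ is within $\tau_k+o(1)$ of the marginal of the average of $q_{i^*}$ on $\mathcal E$. Since $q_{i^*}$ is admissible and $|i^*-n_\beta|\le3$, it is within $o(1)$ of $C_{n_\beta}$. So is its average, by convexity. This proves the first statement.

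\medskip\noindent\emph{Prescribing the list.}
Let $p\in C_{n_\beta}$. For $n_\beta-3\le i<n_\beta$, choose an admissible $q_i\in V_i$ within $o(1)$ of $p$. Draw $(x,s)$ with a law as in Lemma~\ref{lem:lift}. On each proper cell of level $\bar k$, define $y_-,y_0,y_+$ by starting from an ideal row just below it, whose messages contain these $q_i$. Outside the proper cells, set them to zero.

The resulting measure is invariant under a sublattice. Average it over translations, and let $\mu$ be a limit point as $\bar k\to\infty$. The noise values differ from those of $x$ only outside the proper cells and along their boundaries, and this set has vanishing density. By Lemma~\ref{lem:lift}, $\mu\in\G(\beta)$. The analysis above applies inside each proper cell, where $q_{i^*}$ is now one of the chosen measures. As $\omega_k$ is local, the conclusion passes to $\mu$.
\end{proof}

\begin{theorem}\label{thm:shadow}
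We have $d_H\big(\G(\beta),\Gamma(C_{n_\beta})\big)\to0$ as $\beta\to\infty$.
\end{theorem}

\begin{proof}
Take a sequence $\beta\to\infty$ along which $\G(\beta)$ and $C_{n_\beta}$ converge for $d_H$. By Proposition~\ref{prop:zero}, the limits have the form $\Gamma(D)$ and $D'$, with $D,D'\subseteq\PP$ compact. By that proposition and Lemma~\ref{lem:cooling}, for each $k$, every element of $D$ has its marginal on $k$ letters within $2\tau_k$ of that of an element of $D'$, and conversely. Letting $k\to\infty$ gives $D=D'$.
\end{proof}

\subsection{Proofs of the Main Theorems and Consequences}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The first half of Theorem~\ref{thm:A} is Proposition~\ref{prop:chain}. The function $\beta\mapsto n_\beta$ is non-decreasing and takes all large integer values. So the second half follows from Theorem~\ref{thm:shadow} and Lemma~\ref{lem:traj}. The map $\Gamma$ is a computable injection on a recursively compact space, so its inverse is computable on its image.

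The obstructions in Theorem~\ref{thm:B} follow from Propositions~\ref{prop:chain} and~\ref{prop:necessary}. The core found there belongs to $\T(\G)$, so it is not a singleton when the model is chaotic. The realisations follow from Theorem~\ref{thm:A} and Propositions~\ref{prop:core} and~\ref{prop:stable}.
\end{proof}

\begin{corollary}\label{cor:sharp}
There is a chaotic two-dimensional model with zero-one valued nearest-neighbour interactions whose set of ground states is $\Pi_3$-complete, and so not $\Pi_2$-computable. On the other hand, some connected $\Pi_3$-computable compact sets are not the set of ground states of any computable potential.
\end{corollary}

\begin{proof}
Let $\nu$ be the Dirac measure on the constant sequence $+1$, and let $\nu_i$ be the Dirac measure on the sequence whose only $-1$ is at position $i$. Let $E\ni0$ be a $\Pi_3$-complete set of integers, and let $K=\bigcup_{i\in E}[\nu,\nu_i]$. We obtain $K$ from the $\Pi_1$-computable union of all these segments by removing, for each $i\notin E$, the open set of measures that give positive mass to a $-1$ at position $i$. So $K$ is $\Pi_3$-computable. It has the core $[\nu,\nu_0]$, and Theorem~\ref{thm:B} applies. A computably small ball around $\Gamma(\nu_i)$ meets $\G(\infty)$ if and only if $i\in E$.

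For the second claim, take a single shift-invariant measure that is computable from $\emptyset''$ but not from $\emptyset'$. It forms a $\Pi_3$-computable set with no core.
\end{proof}

\begin{corollary}[Universality]\label{cor:universal}
Every computable potential on a full shift, in any dimension and of any range, has the same family $\T(\G)$ as some two-dimensional model with zero-one valued nearest-neighbour interactions, up to a computable affine homeomorphism.
\end{corollary}

\begin{proof}
Coding configurations by binary sequences embeds $\M$ in $\PP$, computably and affinely. This embedding sends chains to chains. Apply the two halves of Theorem~\ref{thm:A} in turn.
\end{proof}

\end{document}
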